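\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Kbar}{{\bar K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\f}{\varphi}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GR}{\mathcal{G\!R}}
\newcommand{\GRt}{\smash[t]{\widetilde{\GR}}}

\begin{document}

\title[The dynamical Shafarevich theorem]
{A short proof of the dynamical Shafarevich theorem for the projective line}
\author{Claude}
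\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a rational map $f$ of degree $d\ge2$ over a number field, and a
finite set $Y$ for which $Y\cup f(Y)$ is Galois invariant and has good
reduction outside a fixed finite set of places. Silverman proved that
such data fall into finitely many classes once the weight
$\sum_{P\in Y}e_f(P)$ is fixed and exceeds $2d$, and that weight $2d$ is
not enough. We deduce the first assertion from the Hermite--Minkowski
theorem and the unit equation by a single pigeonhole argument, with no
count of twists and no intersection theory. For the second we give an
example with only three marked points. A short proof of the finiteness
theorem for the unit equation is included.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{section:intro}

Fix a number field $K$ and a finite set $S$ of its places, containing the
archimedean ones, and write $R_S$ for the $S$-integers. By Faltings'
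solution~\cite{Fa} of the Shafarevich conjecture, the principally
polarized abelian varieties over $K$ of a given dimension with good
reduction outside $S$ form a finite set of isomorphism classes. The monic
polynomials over $R_S$ show that nothing of the kind is true for
self-maps of $\PP^1$ of a given degree. Silverman~\cite{Si} showed that
finiteness returns when enough points are marked. The purpose of this
note is to simplify the proof of his theorem. We begin with his
definitions.

By a \emph{place outside $S$} we mean a place $v$ of $\Kbar$ whose
restriction to $K$ is not in $S$. Its valuation ring is denoted
$\Ocal_v$.

\begin{definition}
A finite set $X\subset\PP^1(\Kbar)$ has \emph{good reduction outside $S$}
if its points stay distinct modulo every place outside $S$. A
$K$-morphism $f:\PP^1\to\PP^1$ has \emph{good reduction outside $S$} if
it is the generic fiber of an endomorphism of $\PP^1_{R_S}$.\footnote{In
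\cite{Si} one may first conjugate $f$ by $\PGL_2(K)$. This does not
affect Theorem~\ref{theorem:main}(a), and our stricter convention only
strengthens Theorem~\ref{theorem:main}(b).}
\end{definition}

\begin{definition}
Write $e_f(P)$ for the ramification index of $f$ at $P$. The set
$\GRt_d^1[n](K,S)$ consists of the triples $(f,Y,X)$ in which:
\begin{itemize}
\item $f:\PP^1\to\PP^1$ is a $K$-morphism of degree $d$;
\item $Y\subset\PP^1(\Kbar)$ is a finite set of \emph{weight}
  $\sum_{P\in Y}e_f(P)=n$;
\item $X=Y\cup f(Y)$ is stable under $\Gal(\Kbar/K)$ and has good
  reduction outside $S$.
\end{itemize}
The triples for which $f$ also has good reduction outside $S$ form the
subset $\GR_d^1[n](K,S)$. A triple is \emph{preperiodic} if $Y=X$.
\end{definition}

Let $\PGL_2(R_S)$ be the automorphism group of $\PP^1_{R_S}$. Its
elements are the $\f\in\PGL_2(K)$ that can be represented, for each prime
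$\gp\notin S$, by a $\gp$-integral matrix whose determinant is a
$\gp$-unit.\footnote{Theorem~\ref{theorem:main} is unchanged if one uses
the subgroup $\GL_2(R_S)/R_S^*$, because its index is finite. Indeed, the
entries of a matrix $M$ representing $\f$ generate a fractional ideal
$\ga$ with $\ga^2=(\det M)$, so $\f\mapsto[\ga]$ is a homomorphism to the
class group of $R_S$, and this subgroup is its kernel.} Two triples are
\emph{equivalent} if they lie in one orbit for the action
\[
  \f\cdot(f,Y,X)=\bigl(\f^{-1}\circ f\circ\f,\ \f^{-1}(Y),\ \f^{-1}(X)\bigr).
\]

\begin{theorem}[Silverman {\cite[Theorem~2]{Si}}]
\label{theorem:main}
Let $d\ge2$.
\begin{itemize}
\item[\textup{(a)}] For each $n\ge2d+1$, there are finitely many
  equivalence classes in $\GRt_d^1[n](K,S)$.
\item[\textup{(b)}] If $R_S^*$ is infinite, then $\GR_d^1[2d](K,S)$
  contains infinitely many inequivalent preperiodic triples.
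\end{itemize}
\end{theorem}
\begin{proof}
Part (a) is proved in Section~\ref{section:finite}, and part (b) follows
from Proposition~\ref{proposition:sharp} in Section~\ref{section:sharp}.
\end{proof}

In \cite{Si}, part (b) is stated for $K=\QQ$ with the primes dividing
$(2d-2)!$ inverted. That case is covered, since $2$ is then a unit. In
fact, inverting any one prime suffices for all $d$.

The proof of (a) uses the same two classical facts as Silverman's.

\begin{theorem}[Hermite--Minkowski {\cite[Theorem~III.2.13]{Ne}}]
\label{theorem:HM}
Only finitely many extensions of $K$ in $\Kbar$ of a given degree are
unramified outside~$S$.
\end{theorem}

\begin{theorem}[Siegel--Mahler]
\label{theorem:unit}
Let $T$ be a finite set of places of a number field $L$, containing the
archimedean ones. Then $x+y=1$ has finitely many solutions in $T$-units
$x,y\in L^*$.
\end{theorem}
\begin{proof}
This is standard, but we include a proof in Section~\ref{section:unit}.
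\end{proof}

Our method is to number the points of $X$ and record three things: how
$f$ moves them, how the Galois group permutes them, and their
cross-ratios. Theorems~\ref{theorem:HM} and~\ref{theorem:unit} leave
finitely many possible records, and two triples with the same record are
equivalent.

\section{Earlier proofs}
\label{section:earlier}

Silverman's proof of (a) begins by classifying the sets $X$
\cite[Lemma~7]{Si}. He replaces $K$ by the compositum of all their
splitting fields, and enlarges $S$ until $R_S$ is principal. This
coarsens the equivalence relation, so he must also show that each
geometric class contains finitely many twists
\cite[Sublemmas~8 and~9]{Si}, which is the longest part of the argument.
The map $f$ is then recovered from its behavior on $Y$ by intersection
theory on $\PP^1\times\PP^1$ \cite[Lemma~10]{Si}. For (b) he marks $2d$
points, computes a resultant, and uses multipliers to show that his
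family moves in moduli space \cite[Proposition~11]{Si}.

Szpiro and West~\cite{SW} treat the case in which $Y$ is the critical
set, over function fields as well as number fields. They use
cross-ratios, a finiteness lemma for twists, and the tangent space to a
scheme of morphisms. Juul, Krieger, Looper, and Mavraki~\cite{JKLM}
extend the theorem to $\PP^N$. Their proof keeps the compositum, the
enlargement of $S$, and the count of twists. To recover $f$, in their
unweighted setting, they observe that two distinct maps can agree only
inside a hypersurface of degree $2d$.

In the present proof the Galois action on $X$ is fixed before any two
triples are compared. The M\"obius transformation that matches them is
then automatically defined over $R_S$. So the equivalence relation never
changes, the three steps just named disappear, and the sets $X$ need no
separate classification. This arrangement of the argument, together with
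the example in Section~\ref{section:sharp}, is our contribution.

The ingredients have well-known sources. Applying the unit equation to
cross-ratios goes back to Birch and Merriman~\cite{BM}. The closest
precedent for our descent step is a lemma of B\'erczes, Evertse, and
Gy\H{o}ry \cite[Lemma~6.4]{BEG}, by which binary forms attached to the
same field and having the same cross-ratios are equivalent over the
ground field. Fixing the Galois action first is the device behind the
Chevalley--Weil theorem; compare \cite[\S5]{JL}. The inertia argument in
Lemma~\ref{lemma:types} is the one used in \cite{JKLM,Si}, and the count
of zeros in Lemma~\ref{lemma:rigid} is the observation of
\cite[\S4]{JKLM} with multiplicities. For $d=2$, the family in
Section~\ref{section:sharp} occurs in \cite{Si} under the portrait
$\mathcal{P}_{4,4}$. Finally, Section~\ref{section:unit} follows the
method of Beukers and Schlickewei~\cite{BS} (see also \cite[\S5.2]{BG}),
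with the Pad\'e approximants written as residues in the manner of
Hermite.

\section{Finiteness Holds for Weight ${}\ge2d+1$}
\label{section:finite}

Fix $n\ge2d+1$, and let $(f,Y,X)\in\GRt_d^1[n](K,S)$. Since
$1\le e_f(P)\le d$, we have $3\le\#Y\le n$, so $m=\#X$ satisfies
$3\le m\le2n$. Number the points of $X$ in any way as $P_1,\dots,P_m$.

Write $[P,Q]$ for the determinant formed from homogeneous coordinates of
$P$ and $Q$. The M\"obius transformation taking $P_1,P_2,P_3$ to
$0,\infty,1$ is
\[
  \psi(Z)=\frac{[P_3,P_2]\,[Z,P_1]}{[P_3,P_1]\,[Z,P_2]},
\]
and this formula gives it a matrix of determinant
$[P_1,P_2][P_3,P_1][P_3,P_2]$. Given a place $v$ outside $S$, scale the
coordinates of each $P_i$ so that both lie in $\Ocal_v$ and one is a
unit. Good reduction says that $[P_i,P_j]\in\Ocal_v^*$ for $i\ne j$.
Hence
\begin{equation}
  \label{eqn:integral}
  \text{$\psi$ has a matrix in $\GL_2(\Ocal_v)$ for each $v$ outside $S$.}
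\end{equation}

\begin{definition}
The \emph{type} of the numbered triple consists of $m$ and the following
data:
\begin{itemize}
\item the \emph{portrait}
  $\bigl\{(i,j,e):P_i\in Y,\ f(P_i)=P_j,\ e_f(P_i)=e\bigr\}$;
\item the homomorphism $\rho:\Gal(\Kbar/K)\to\Sym_m$ to the symmetric
  group defined by $\sigma(P_i)=P_{\rho(\sigma)(i)}$;
\item the cross-ratios $u_i=\psi(P_i)$ for $4\le i\le m$.
\end{itemize}
\end{definition}

\begin{lemma}
\label{lemma:types}
Only finitely many types occur.
\end{lemma}
\begin{proof}
There are finitely many portraits, since $m\le2n$ and $e\le d$.

The fixed field of $\ker\rho$ is $L=K(P_1,\dots,P_m)$, and its degree
over $K$ is at most $m!$. If $\sigma$ lies in the inertia group of a
place outside $S$, then $\sigma(P_i)$ and $P_i$ are points of $X$ with
the same reduction, so they are equal. Thus $L/K$ is unramified outside
$S$. By Theorem~\ref{theorem:HM} there are finitely many possibilities
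for $L$, and hence for $\rho$, which factors through $\Gal(L/K)$.

Now fix $\rho$, and let $T$ be the set of places of $L$ above $S$.
By~\eqref{eqn:integral}, the points $0,\infty,1,u_i$ of $\psi(X)$ stay
distinct modulo every place outside $S$. So $u_i$ and $1-u_i$ are
$T$-units of $L$, and Theorem~\ref{theorem:unit} leaves finitely many
values for each $u_i$.
\end{proof}

\begin{lemma}
\label{lemma:rigid}
Numbered triples $(f,Y,X)$ and $(f',Y',X')$ of the same type are
equivalent.
\end{lemma}
\begin{proof}
We use primes for the objects attached to the second triple, and put
$\f=\psi^{-1}\circ\psi'$. The cross-ratios agree, so $\f(P_i')=P_i$ for
all $i$.

Since $\rho=\rho'$, the bijection $\f:X'\to X$ commutes with every
$\sigma\in\Gal(\Kbar/K)$. So $\f$ and its Galois conjugate
$\sigma\circ\f\circ\sigma^{-1}$ are M\"obius transformations that agree
at $m\ge3$ points. They are therefore equal, which means that the ratios
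of the matrix entries of $\f$ lie in $K$. By~\eqref{eqn:integral}, $\f$
has a matrix in $\GL_2(\Ocal_v)$ for each $v$ outside $S$, and dividing
by a unit entry puts that matrix in $\GL_2(K\cap\Ocal_v)$. Thus
$\f\in\PGL_2(R_S)$.

Since the portraits agree, $\f\cdot(f,Y,X)=(g,Y',X')$, where $g$ and $f'$
have the same value and the same ramification index at each point of
$Y'$. Choose a rational function $t$ of degree one whose pole is not in
$X'$. The function
\[
  t\circ g-t\circ f'
\]
has at most $2d$ poles, counted with multiplicity. It vanishes to order
at least $e_{f'}(P)$ at each $P\in Y'$, and these indices add up to
$n>2d$. So it is identically zero, and $g=f'$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:main}(a)}]
Choose one numbered triple from each equivalence class. Their types are
distinct by Lemma~\ref{lemma:rigid}, and lie in a finite set by
Lemma~\ref{lemma:types}.
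\end{proof}

\section{Finiteness Fails for Three Points of Weight $2d$}
\label{section:sharp}

The set $\{0,1,\infty\}$ has good reduction everywhere, and it is already
large enough to prove Theorem~\ref{theorem:main}(b).

\begin{proposition}
\label{proposition:sharp}
Let $d\ge2$, let $X=\{0,1,\infty\}$, and put
\[
  f_a(z)=az^{d-1}(z-1).
\]
The triples $(f_a,X,X)$ with $a\in R_S^*$ lie in $\GR_d^1[2d](K,S)$, and
no two of them are equivalent.
\end{proposition}
\begin{proof}
The polynomial $f_a$ has coefficients in $R_S$ and its leading
coefficient is a unit, so it has good reduction outside $S$. Its action
on $X$, with the arrows labeled by ramification indices, is
\[
  \xymatrix{ 1 \ar[r]^{1} & 0 \ar@(dr,ur)[]_{d-1} }
  \qquad\qquad
  \xymatrix{ \infty \ar@(dr,ur)[]_{d} }
\]
Thus $f_a(X)\subset X$, and the weight is $1+(d-1)+d=2d$.

Suppose that $\f\cdot(f_a,X,X)=(f_b,X,X)$. Then $\f$ permutes $X$ and
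respects the arrows. It fixes $1$, the only point that the maps move. So
it fixes the image $0$ of $1$, and also the remaining point $\infty$.
Hence $\f$ is the identity and $a=b$.
\end{proof}

\begin{remark}
\label{remark:converse}
The same family shows that Theorem~\ref{theorem:unit} cannot be avoided.
Suppose that $u$ and $1-u$ are $S$-units, with $u\ne(d-1)/d$. For
$a=u^{2-d}/(u-1)$, the point $u$ is an unramified fixed point of $f_a$,
and adjoining it to $X$ gives a preperiodic triple of weight $2d+1$. An
equivalence between two such triples fixes $1$ and $0$ as before. It also
fixes $\infty$, the only ramified one of the other two points. So
distinct $u$ give inequivalent triples, and
Theorem~\ref{theorem:main}(a) for any one $d$ implies
Theorem~\ref{theorem:unit}.
\end{remark}

\section{How Much Work is Hidden in the Unit Equation?}
\label{section:unit}

A reader willing to quote Theorem~\ref{theorem:unit}, as
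\cite{JKLM,Si,SW} do, may stop here. In view of
Remark~\ref{remark:converse}, we show that it too has a short proof.

Normalize the absolute values of $L$ by
$\|x\|_w=|x|_w^{[L_w:\QQ_w]/[L:\QQ]}$, so that the product formula holds,
and let
\[
  h(x_0:x_1:x_2)=\sum_w\log\max_i\|x_i\|_w
\]
be the height on $\PP^2(L)$. Northcott's theorem says that only finitely
many points of $\PP^2(L)$ have height below a given bound
\cite[Theorem~1.6.8]{BG}. For $\xi=(x,y)\in(L^*)^2$ we write
$h(\xi)=h(x:y:1)$. Such pairs are multiplied componentwise.

\begin{lemma}
\label{lemma:height}
Let $\xi,\eta\in(L^*)^2$ be solutions of $x+y=1$, let $k\ge1$ be an
integer, and put $N=2k-1$. Then
\[
  (k-1)\,h(\xi)\le h(\eta\xi^{-N})+3k.
\]
\end{lemma}
\begin{proof}
Write $\xi=(x,y)$ and $\eta\xi^{-N}=(a,b)$, so that $ax^N+by^N=1$. We
will find a second linear relation among $x^N$, $y^N$, and $1$.

The polynomial $G(t)=t(t-1)(t-x)$ has distinct roots. For $j=0,1$, let
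$r_j\in L^3$ be the vector of residues of $t^j\,dt/G^k$ at $1,0,x$. There
is no pole at $\infty$, so the entries of $r_j$ add up to $0$.

The vectors $r_0,r_1$ are linearly independent. Indeed, if
$\lambda r_0+\mu r_1=0$, then $(\lambda+\mu t)/G^k$ is the derivative of
a rational function $H$ with $H(\infty)=0$. This $H$ has at most $3k-3$
poles, counted with multiplicity, and vanishes at $\infty$ to order at
least $3k-2$. So $H=0$ and $\lambda=\mu=0$. We may therefore fix $j$ such
that $r_j$ is not proportional to $(ax^N,by^N,-1)$.

Let $\alpha$ be a root of $G$, and let $\alpha-p$ and $\alpha-q$ be the
other two. The substitution $t=\alpha+pqs$ turns $G$ into
$(pq)^2s(1+ps)(1+qs)$. So the residue at $\alpha$ is
$(pq)^{-N}A_\alpha$, where
\[
  A_\alpha=\text{the coefficient of $s^{k-1}$ in }
  \frac{(\alpha+pqs)^j}{(1+ps)^k(1+qs)^k}.
\]
For $\alpha=1,0,x$ we have $pq=y,x,-xy$, respectively, and hence
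\begin{equation}
  \label{eqn:residues}
  (xy)^N r_j=(A_1x^N,\ A_0y^N,\ -A_x).
\end{equation}
Each of $\alpha,p,q$ lies in $\{0,\pm1,\pm x,\pm y\}$, so $A_\alpha$ is a
sum of terms $\pm x^ly^{l'}$ with $l,l'\ge0$ and $l+l'\le k$. The number
of terms is at most the coefficient of $s^{k-1}$ in $(1+s)(1-s)^{-2k}$,
and setting $s=1/2$ shows that this is at most $8^k$. The triangle
inequality gives
\[
  h(A_1:A_0:A_x)\le k\,h(\xi)+k\log8.
\]

By \eqref{eqn:residues} and the choice of $j$, the vectors
$(A_1,A_0,-A_x)$ and $(a,b,-1)$ are independent, and both have dot
product zero with $(x^N,y^N,1)$. So $(x^N,y^N,1)$ is proportional to
their cross product. Taking heights,
\[
  N\,h(\xi)\le k\,h(\xi)+k\log8+h(a:b:1)+\log2 .
\]
The lemma follows, since $N-k=k-1$ and $\log16<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{theorem:unit}}]
On pairs $\xi=(x,y)$ of $T$-units, consider the homomorphism
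\[
  \ell(\xi)=\bigl(\log\|x\|_w,\log\|y\|_w\bigr)_{w\in T}\in\RR^{2\#T}.
\]
Let $|\cdot|$ be the sum of the absolute values of the coordinates. Then
\[
  h(\xi)\le|\ell(\xi)|\le4h(\xi),
\]
where the second inequality comes from the product formula.

Suppose that there are infinitely many solutions. By Northcott's theorem
their heights are unbounded. For solutions of positive height, the
vectors $\ell(\xi)/h(\xi)$ lie in a ball of radius $4$, which is covered
by finitely many sets of diameter at most $1/4$. So there is a set
$\Sigma$ of solutions, with positive and unbounded heights, such that
\[
  \left|\frac{\ell(\eta)}{h(\eta)}-\frac{\ell(\xi)}{h(\xi)}\right|\le\frac14
  \quad\text{for all $\xi,\eta\in\Sigma$.}
\]
Given $\xi,\eta\in\Sigma$, put $\tau=h(\eta)/h(\xi)$,
$k=\lceil\tau/2\rceil$, and $N=2k-1$. Then $\tau\le2k$ and
$|\tau-N|\le1$, so
\begin{align*}
  h(\eta\xi^{-N})
  &\le|\ell(\eta)-\tau\ell(\xi)|+|\ell(\xi)|\\
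  &\le\tfrac14h(\eta)+4h(\xi)
  \le\bigl(\tfrac k2+4\bigr)h(\xi).
\end{align*}
Lemma~\ref{lemma:height} now gives $(k/2-5)\,h(\xi)\le3k$. Keep $\xi$
fixed and let $h(\eta)\to\infty$, so that $k\to\infty$. We obtain
$h(\xi)\le6$ for every $\xi\in\Sigma$, although the heights in $\Sigma$
are unbounded. This contradiction proves the theorem.
\end{proof}

\end{document}
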